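\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\pitchfork}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Acylindrical actions on projection complexes of finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the main theorem of \cite{BBFS} to collections of spaces in which only certain pairs, called transverse, project to each other. No coloring is assumed. The projection complex is always hyperbolic. If at most $n$ spaces can be pairwise non-transverse, it embeds equivariantly and quasi-isometrically in a product of $n$ quasi-trees, and $n$ is optimal.

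Under a chain condition, which cannot be omitted, the actions on the complex and on the quasi-trees are acylindrical as soon as distant vertices have uniformly finite common stabilizers. The setting of \cite{BBFS} is the case $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

The projection complex of Bestvina, Bromberg and Fujiwara \cite{BBF} is built from a collection $\bY$ of spaces, any two of which project to each other. One writes $d_Y(X,Z)$ for the distance between the projections of $X$ and $Z$ to $Y$, fixes a large $K$, and joins $X$ to $Z$ when no $d_Y(X,Z)$ reaches $K$. The main theorem of Bestvina, Bromberg, Fujiwara and Sisto \cite[Theorem 1.1]{BBFS} says that, after a bounded perturbation of the distances, this graph is a quasi-tree. It also says that a group preserving the distances acts acylindrically if, for some $N$, the common stabilizers of $N$ elements of $\bY$ have bounded order.

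In many natural collections some of the projections do not exist. For example, let $\bY$ be the set of curves on a surface and let $d_Y$ measure twisting around $Y$. Then $X$ projects to $Y$ only if the two curves cross. The usual remedy, introduced in \cite{BBF}, is to color $\bY$ with finitely many colors so that any two elements of one color project to each other, and to build one complex for each color. This has a price. Only a finite index subgroup acts on each complex, and for subsurfaces the action often fails to be acylindrical \cite[Section 5.2]{BBFS}. For some hierarchically hyperbolic groups there is no suitable coloring at all \cite{Hag23}.

Here we work with the whole collection at once. A \emph{projection system} is a set $\bY$ with a transversality relation and distances $d_Y(X,Z)$, defined when $X$ and $Z$ are transverse to $Y$, that satisfy the usual axioms (see Section \ref{sec:axioms}). Its \emph{width} is the largest size of a set of pairwise non-transverse elements. Its \emph{height} measures how often the set of elements transverse to neither $X$ nor $Z$ can shrink as $Z$ moves away from $X$. The systems of \cite{BBF,BBFS} are exactly those of width $1$, and they have height $1$. The following statement collects our results.

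\begin{thm}[Theorems \ref{thm:hyp}, \ref{thm:qt}, \ref{thm:embed}, \ref{thm:acyl}, \ref{thm:forcing}]\label{thm:main}
Let a group $G$ act on a projection system $\bY$. There is a $G$-invariant bounded perturbation of the distances $d_Y$ such that, for all sufficiently large $K$, the resulting projection complex $\cP_K(\bY)$ has the following properties.
\begin{enumerate}[(1)]
\item It is connected and $\delta$-hyperbolic, for a universal constant $\delta$.
\item If $\bY$ has width $n<\infty$, then $G$ acts on quasi-trees $\Gamma_1,\dots,\Gamma_n$, and there is a $G$-equivariant quasi-isometric embedding
$$\cP_K(\bY)\to\Gamma_1\times\dots\times\Gamma_n.$$
\item If $\bY$ also has finite height, then the action on $\cP_K(\bY)$ is acylindrical if and only if there are $N$ and $B$ such that any two vertices at distance at least $N$ have a common stabilizer of order at most $B$. In that case the action on each $\Gamma_k$ is acylindrical too.
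\end{enumerate}
\end{thm}

For $n=1$ we have $\Gamma_1=\cP_K(\bY)$, and the stabilizer hypothesis of \cite[Theorem 1.1]{BBFS} implies the one in (3). So we recover both conclusions of that theorem. For larger $n$ the statement is sharp in two ways. There are systems of width $n$ whose projection complexes do not embed in a product of $n-1$ quasi-trees, however the distances are perturbed (Proposition \ref{prop:sharp}). Also, (3) is false without finite height (Proposition \ref{prop:height}).

Two difficulties appear when $n>1$. The first concerns the proof that the complex is a quasi-tree. In width $1$, the projection of $X$ to a fixed $O$ stays in a bounded set for as long as $X$ moves behind large projections. In higher width a large projection can be traded for a non-transverse one again and again, and the projection to $O$ drifts. We stop the drift with sets of $k$ pairwise non-transverse large projections that meet no larger such set. We call them $k$-guards, after the guards of \cite{BBF}. The integer $k$ replaces the color, much as dimension colors the vertices of a barycentric subdivision, and it gives the quasi-tree $\Gamma_k$.

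The second difficulty is that acylindricity is deduced in \cite{BBFS} from an exact form of the Behrstock inequality \cite{Beh}, and for $n>1$ this form cannot always be enforced (Remark \ref{rem:M1}). We replace it with an axiom (SP), which asks for exactness at just one term of every sufficiently long forcing sequence. This is enough for acylindricity, and it can be enforced whenever the width and height are finite (Theorem \ref{thm:forcing}).

In the last section we apply the theorem to the set of all non-maximal domains of a hierarchically hyperbolic group, and to the set of all curves on a surface of genus $g$ with $p$ punctures. In the second case the whole mapping class group acts acylindrically on the complex and on $3g-3+p$ quasi-trees.

Partially defined projections with a finite coloring were axiomatized by Dahmani \cite{Dah} in order to study rotating families. Colorings also underlie the equivariant embeddings of mapping class groups \cite{BBF21} and of curve graphs \cite{PSZ} in products of quasi-trees, whose factors are permuted, and the use of the exact Behrstock inequality in \cite{DMS}. Without equivariance, Buyalo \cite{Buy} embeds a visual hyperbolic space in a product of trees, their number being governed by the capacity dimension of the boundary. From \cite{BBF} we take the order and the perturbation by an infimum, and from \cite{BBFS} the standard paths, the forcing sequences, and the plan of deducing acylindricity from exactness. The proof of Theorem \ref{thm:main} quotes only Manning's bottleneck criterion, a hyperbolicity criterion of Masur--Schleimer and Bowditch, and the theorems of Dilworth and Ramsey.

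\section{Axioms}\label{sec:axioms}

Let $\bY$ be a set with a symmetric irreflexive relation $\tr$, called \emph{transversality}. Let $Y^\perp$ be the set of elements that are not transverse to $Y$, so that $Y\in Y^\perp$, and put
$$F(X,Z)=X^\perp\cap Z^\perp.$$
Suppose that each $Y\in\bY$ carries a function $d_Y\colon(\bY\setminus Y^\perp)^2\to[0,\infty]$. We call these data a \emph{projection system} with constant $\theta>0$ if:
\begin{enumerate}
\item[\bf(A1)] each $d_Y$ is symmetric;
\item[\bf(A2)] each $d_Y$ satisfies the triangle inequality;
\item[\bf(A3)] if $d_Y(X,Z)>\theta$, then $X\tr Z$ and $d_X(Y,Z)\le\theta$;
\item[\bf(A4)] for all $X,Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$.
\end{enumerate}
Whenever we assert an inequality for $d_Y(X,Z)$, we also assert that this number is defined. We read $|a-b|\le c$ as $a\le b+c$ and $b\le a+c$. By (A3), $d_Y(X,X)\le\theta$ when $X\tr Y$. Thus if all distinct pairs are transverse, we have the axioms (P0)--(P4) of \cite{BBFS}. Group actions are assumed to preserve $\tr$ and the distances.

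The \emph{width} of $\bY$ is the supremum of the sizes of sets of pairwise non-transverse elements. The \emph{height} is the supremum of the number of distinct sets among $F(O,Y_1),\dots,F(O,Y_m)$, over all $O,Y_1,\dots,Y_m$ with $d_{Y_i}(O,Y_j)>2\theta$ for $i<j$.

An \emph{$r$-forcing sequence} is a sequence $Y_0,\dots,Y_m$ in which consecutive terms are transverse and $d_{Y_i}(Y_{i-1},Y_{i+1})>r$ for $0<i<m$. The following extra axiom will be assumed only in Section \ref{sec:acyl}.
\begin{enumerate}
\item[\bf(SP)] There is $M\ge1$ such that every $\theta$-forcing sequence $Y_0,\dots,Y_M$ has an index $i<M$ for which
$$d_{Y_i}(X,\cdot)=d_{Y_i}(Y_M,\cdot)\quad\text{for all $X$ with }d_{Y_M}(Y_{M-1},X)>\theta.$$
\end{enumerate}
For $M=1$ this is the exact Behrstock inequality (SP 3) of \cite{BBFS}.

From now on we rescale so that $\theta=1$. Non-transverse elements have projections at distance at most $1$, so
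\begin{equation}\label{eq:convex}
d_Y(X,Z)>2\quad\Longrightarrow\quad F(X,Z)\subseteq Y^\perp.
\end{equation}
In particular, the sets $F(O,Y_i)$ in the definition of height are decreasing.

\begin{lemma}\label{lem:forcing}
Let $Y_0,\dots,Y_m$ be an $r$-forcing sequence with $r\ge2$. For $i<j$ we have $d_{Y_j}(Y_i,Y_{j-1})\le1$ and $d_{Y_i}(Y_{i+1},Y_j)\le1$. Hence $d_{Y_j}(Y_i,Y_l)>r-2$ for $i<j<l$.
\end{lemma}

\begin{proof}
The first inequality holds for $j=i+1$. If it holds for $j$, then $d_{Y_j}(Y_i,Y_{j+1})>1$, and (A3) gives it for $j+1$. The second follows by reversing the sequence.
\end{proof}

When a base element $O$ is fixed, we write $Y\to Y'$ if $d_Y(O,Y')>3$.

\begin{cor}\label{cor:arrow}
If $Y_1\to\dots\to Y_m$, then $d_{Y_i}(O,Y_j)>2$ for all $i<j$. In particular, the relation $\to$ has no cycles.
\end{cor}

\begin{proof}
By (A3), $d_{Y_i}(O,Y_{i-1})\le1$ for $i>1$. So $O,Y_1,\dots,Y_m$ is $2$-forcing, and $d_{Y_i}(Y_{i+1},Y_j)\le1$.
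\end{proof}

Let $\bY_r(X,Z)=\{Y\mid d_Y(X,Z)>r\}$. For $Y,Y'\in\bY_3(X,Z)$, write $Y<Y'$ if $d_Y(X,Y')>1$.

\begin{prop}\label{prop:order}
If $Y<Y'$, then $d_{Y'}(X,Y)\le1$ and $d_Y(Y',Z)\le1$. The relation $<$ is a partial order, in which distinct elements are comparable if and only if they are transverse. Exchanging $X$ and $Z$ reverses it.
\end{prop}

\begin{proof}
If $Y<Y'$, then $d_{Y'}(X,Y)\le1$ by (A3). So $d_{Y'}(Y,Z)>2$, and then $d_Y(Y',Z)\le1$. This proves the first and last claims.

Suppose that $Y\tr Y'$ and $Y\not<Y'$. Then $d_Y(Y',Z)>2$, so $d_{Y'}(Y,Z)\le1$, and hence $Y'<Y$.

If $Y<Y'<Y''$, then $d_{Y'}(Y,Y'')>1$, so $d_Y(Y',Y'')\le1$. Since $d_Y(X,Y')>2$, we get $Y<Y''$.
\end{proof}

We extend the order to $[X,Z]=\bY_3(X,Z)\cup\{X,Z\}$ by making $X$ least and $Z$ greatest. Then
\begin{equation}\label{eq:middle}
Y<Y'<Y''\quad\Longrightarrow\quad|d_{Y'}(Y,Y'')-d_{Y'}(X,Z)|\le2.
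\end{equation}
By \eqref{eq:middle} and (A3), among three terms of a chain, the middle one is the only one on which the other two are at distance greater than $1$. So a chain that lies in both $[X,Z]$ and $[X',Z']$ receives the same order from both, up to reversal. We use this without further mention.

We say that $(X,Z)$ \emph{extends} $(P,Q)$ if $P,Q\in[X,Z]$.

\begin{lemma}\label{lem:extend}
Let $P<Q$ in $[X,Z]$ and let $d_V(P,Q)>1$. Then $d_V(X,P)\le1$ and $d_V(Q,Z)\le1$. In particular $|d_V(X,Z)-d_V(P,Q)|\le2$. If $V\in\bY_3(X,Z)$, then $P<V<Q$.
\end{lemma}

\begin{proof}
By symmetry we only consider $P$, and we may assume $P\ne X$. Then $d_P(X,Q)>2$ and $d_P(V,Q)\le1$, so $d_P(X,V)>1$. Now apply (A3).
\end{proof}

The next lemma locates an arbitrary element $W$ along a chain. If $W$ has passed one term, then it has passed all the earlier ones.

\begin{lemma}\label{lem:position}
Let $Y<Y'$ in $\bY_3(X,Z)$. If $d_{Y'}(X,W)>2$, then $d_Y(W,Z)\le2$. If $d_Y(W,Z)>2$, then $d_{Y'}(X,W)\le2$.
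\end{lemma}

\begin{proof}
In the first case $d_{Y'}(Y,W)>1$, so $d_Y(W,Y')\le1$. Also $d_Y(Y',Z)\le1$. The second case is symmetric.
\end{proof}

A chain is \emph{uniform} with \emph{core} $F$ if $F(Y,Y')=F$ for any two distinct terms $Y,Y'$. It is \emph{spread} if it is uniform with empty core. By \eqref{eq:convex} and \eqref{eq:middle}, a chain in $\bY_5(X,Z)$ is spread as soon as $F(Y,Y')=\emptyset$ for consecutive terms.

Let $\cN^r_F(Y)$ be the set of last terms of sequences $Y=V_0,\dots,V_j$ in $\bY\setminus F$, with $j\le r$, in which consecutive terms are not transverse. We omit $F$ when it is empty. A long uniform chain coarsely determines all the distances near its middle term:

\begin{lemma}\label{lem:lock}
Let $t=2r+1$, and let $Y_{-t}<\dots<Y_t$ be a uniform chain in $\bY_5(X,Z)$ with core $F$. Every $V\in\cN^r_F(Y_0)$ satisfies $d_{Y_{-t}}(V,Z)\le2$, $d_{Y_t}(X,V)\le2$, and
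$$|d_V(X,Z)-d_V(Y_{-t},Y_t)|\le2.$$
\end{lemma}

\begin{proof}
Let $Y_0=V_0,V_1,\dots$ be a sequence leading to $V$. We show by induction on $j$ that $d_{Y_a}(V_j,Z)\le2$ for $-t\le a\le-2j-1$. For $j=0$ this is Proposition \ref{prop:order}. Since $V_{j+1}\notin F$, it is transverse to $Y_c$ for some $c\in\{-2j-1,-2j-2\}$. Then $d_{Y_c}(V_{j+1},Z)\le3$, so $d_{Y_c}(X,V_{j+1})>2$. Lemma \ref{lem:position} completes the induction.

Thus $d_{Y_{-t}}(V,Z)\le2$. It follows that $d_{Y_{-t}}(X,V)>1$, and so $d_V(X,Y_{-t})\le1$. The other end is symmetric.
\end{proof}

\section{Guards}\label{sec:guards}

In this section $\bY$ has width $n<\infty$. For the rest of the paper we put
$$t=2n+1,\qquad L_k=20+6(n-k)\quad(1\le k\le n),\qquad L=L_1+2=6n+16.$$

\begin{definition}
A \emph{$k$-guard} for $(X,Z)$ is a $k$-element antichain of $\bY_{L_k}(X,Z)$ that meets no $(k+1)$-element antichain of $\bY_{L_k-2}(X,Z)$.

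Given $O\in\bY$, let $\equiv^k_O$ be the equivalence relation on $\bY\setminus O^\perp$ generated by the pairs $X,X'$ such that $(O,X)$ and $(O,X')$ have a common $k$-guard.
\end{definition}

Both the quasi-trees and the axiom (SP) will come from the following proposition. It says that there is no drift as long as $k$ is fixed.

\begin{prop}\label{prop:guard}
If $X\equiv^k_OX'$, then $d_O(X,X')\le2$.
\end{prop}

\begin{proof}
We may assume that there are $X=X_0,\dots,X_m=X'$, with $m\ge1$, and sets $A_1,\dots,A_m$ such that $A_i$ is a $k$-guard for $(O,X_{i-1})$ and for $(O,X_i)$. Put $\cU=A_1\cup\dots\cup A_m$. Let $\cB$ be the set of $W\in\cU$ for which no $Y\in\cU$ has $Y\to W$. We prove by induction on $m$ that
\begin{enumerate}[(a)]
\item $\cB\subseteq\bY_{L_k-2}(O,X_i)$ for every $i$;
\item $|\cB|\ge k$.
\end{enumerate}
This suffices, because any $W\in\cB$ then has $d_O(W,X_i)\le1$ for all $i$. On each $\bY_4(O,X_i)$ the relations $<$ and $\to$ agree, so (a) implies that $\cB$ is an antichain. For $m=1$ we have $\cB=A_1$. Let $m>1$.

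(a) Fix $W\in\cB$ and $i$. There is nothing to prove if $W$ lies in $A_i$ or $A_{i+1}$. Otherwise $p-1\le i\le q$, where $A_p,\dots,A_q$ is a maximal run of guards that do not contain $W$. This run is not the whole sequence. Reversing the sequence if necessary, we may assume that $p>1$, so that $W\in A_{p-1}$.

By induction, the run gives an antichain $\cB'\subseteq A_p\cup\dots\cup A_q$ with at least $k$ elements, contained in $\bY_{L_k-2}(O,X_j)$ for $p-1\le j\le q$. Since $A_{p-1}$ is a $k$-guard for $(O,X_{p-1})$, the set $\cB'\cup\{W\}$ is not an antichain. So $W$ is transverse to some $Y\in\cB'$. As $Y\not\to W$, we have $W<Y$ in $[O,X_{p-1}]$, and hence $d_Y(O,W)\le1$. For $p-1\le j\le q$ it follows that $d_Y(W,X_j)>1$, and so $d_W(Y,X_j)\le1$. Therefore $d_W(X_{p-1},X_i)\le2$, and $d_W(O,X_i)>L_k-2$.

(b) Now let $\cB'$ be the antichain given by $A_1,\dots,A_{m-1}$. Consider the subposet $\cV=\cB'\cup A_m$ of $\bY_{L_k-2}(O,X_{m-1})$, and let $\cV^-$ and $\cV^+$ be its sets of minimal and maximal elements. As $\cV$ is a union of two antichains, each of its elements is minimal or maximal, and those of $\cB'\cap A_m$ are both. Hence
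$$|\cV^-|+|\cV^+|\ge|\cB'|+|A_m|\ge2k.$$
If $\cV^+$ meets the guard $A_m$, then $|\cV^+|\le k$. Otherwise $A_m\subseteq\cV^-$. In both cases $|\cV^-|\ge k$.

It remains to see that $\cV^-\subseteq\cB$. Suppose that $W\in\cV^-$, $Y\in\cU$ and $Y\to W$. Then $Y\notin\cV$, so $Y\in A_1\cup\dots\cup A_{m-1}$. Since $\to$ has no cycles, there is a sequence $Y'\to\dots\to Y\to W$ with $Y'\in\cB'$. Corollary \ref{cor:arrow} gives $d_{Y'}(O,W)>2$. So $Y'<W$ in $\cV$, a contradiction.
\end{proof}

Next we show that a long uniform chain supplies a guard which works for all pairs that contain the chain in the appropriate sense.

\begin{definition}
A \emph{marker} is a pair $(P,Q)$ such that $[P,Q]$ contains a uniform chain $P=Y_{-t}<\dots<Y_t=Q$ whose inner terms lie in $\bY_L(P,Q)$.
\end{definition}

\begin{lemma}\label{lem:marker}
Given such a chain, there are $k\le n$ and a set $A\subseteq\cN^{n-1}(Y_0)$ that is a $k$-guard for every pair $(X,Z)$ with
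\begin{equation}\label{eq:marker}
P,Q\in\bY_5(X,Z)\quad\text{and}\quad F(P,Q)\subseteq X^\perp.
\end{equation}
\end{lemma}

\begin{proof}
Start with $A_1=\{Y_0\}$. Suppose that $A_k$ is a $k$-element antichain of $\bY_{L_k+2}(P,Q)$. If it meets a $(k+1)$-element antichain of $\bY_{L_k-4}(P,Q)$, call that antichain $A_{k+1}$ and continue; note that $L_k-4=L_{k+1}+2$. The process stops at some $k\le n$, and we put $A=A_k$.

Let $(X,Z)$ satisfy \eqref{eq:marker}. The core $F=F(P,Q)$ is disjoint from both $\bY_3(P,Q)$ and $\bY_3(X,Z)$. So $A\subseteq\cN_F^{n-1}(Y_0)$, and every antichain of $\bY_3(X,Z)$ that meets $A$ lies in $\cN^n_F(Y_0)$. The chain lies in $\bY_5(X,Z)$ by Lemma \ref{lem:extend}. Lemma \ref{lem:lock} now gives $|d_V(X,Z)-d_V(P,Q)|\le2$ for all $V\in\cN^n_F(Y_0)$. Hence $A\subseteq\bY_{L_k}(X,Z)$. A $(k+1)$-element antichain of $\bY_{L_k-2}(X,Z)$ meeting $A$ would lie in $\bY_{L_k-4}(P,Q)$, so there is none.
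\end{proof}

The \emph{type} of a marker is the least $k$ for which a single set is a $k$-guard for all pairs satisfying \eqref{eq:marker}.

\section{The projection complex}\label{sec:complex}

We first perturb the distances as in \cite{BBF}. If $d_Y(X,Z)>1$, let $\hat d_Y(X,Z)$ be the infimum of $d_Y(X',Z')$ over all extensions $(X',Z')$ of $(X,Z)$. Otherwise let $\hat d_Y(X,Z)=d_Y(X,Z)$. By Lemma \ref{lem:extend},
$$d_Y-2\le\hat d_Y\le d_Y.$$
The \emph{projection complex} $\cP_K(\bY)$ is the graph with vertex set $\bY$ in which distinct $X$ and $Z$ are adjacent when no $Y$ has $\hat d_Y(X,Z)\ge K$. We assume $K\ge20$, and $K\ge L+5$ if the width $n$ is finite.

The quasi-trees are defined in the same way. A \emph{$0$-mark} for $(X,Z)$ is an element $Y$ with $d_Y(X,Z)\ge K$. If $n$ is finite and $1\le k\le n$, a \emph{$k$-mark} is a pair $(Y,A)$, where $Y$ is a $0$-mark and $A\subseteq\cN^{n-1}(Y)$ is a $k$-guard for $(X,Z)$. In both cases $Y$ is the \emph{center} of the mark. A $k$-mark is \emph{persistent} if it is a $k$-mark for every extension of $(X,Z)$.

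Let $\Gamma_k$ be the graph with vertex set $\bY$ in which distinct $X$ and $Z$ are adjacent when $(X,Z)$ has no persistent $k$-mark, and let $\dist_k$ be its metric. Then $\Gamma_0=\cP_K(\bY)$ is a subgraph of every $\Gamma_k$, so $\dist_k\le\dist_0$. If $n=1$, then $\Gamma_1=\Gamma_0$. A group that acts on $\bY$ acts on all these graphs.

\subsection{Hyperbolicity}
Fix one of the graphs $\Gamma_k$, allowing infinite width if $k=0$. We use only two of its properties.
\begin{enumerate}
\item[\bf(G1)] Distinct $X,Z$ with $\bY_{K-1}(X,Z)=\emptyset$ are adjacent. In particular, distinct non-transverse elements are adjacent.
\item[\bf(G2)] If $X$ and $Z$ are adjacent, then so are any two distinct elements $P,Q$ of $\bY_5(X,Z)\cup\{X,Z\}$.
\end{enumerate}
The first is clear. For the second, Lemma \ref{lem:extend} shows that every extension of $(X,Z)$ extends $(P,Q)$. So a persistent mark for $(P,Q)$ would be one for $(X,Z)$.

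A \emph{standard path} from $X$ to $Z$ is a maximal chain in
$$J(X,Z)=\bY_{K-3}(X,Z)\cup\{X,Z\}.$$

\begin{lemma}\label{lem:standard}
A standard path from $X$ to $Z$ is a path in $\Gamma_k$, and its $1$-neighborhood contains $\bY_7(X,Z)$.
\end{lemma}

\begin{proof}
The chain is finite by (A4). If $P<Q$ are consecutive terms, then $\bY_{K-1}(P,Q)=\emptyset$ by Lemma \ref{lem:extend} and maximality, so (G1) applies.

Let $V\in\bY_7(X,Z)$. If $V$ is not transverse to some term, use (G1). Otherwise $P<V<Q$ for two consecutive terms. Then $d_V(P,Q)>5$, and (G2) applies.
\end{proof}

We recall the criterion of \cite[Proposition 3.1]{Bow}, see also \cite{MS}. Suppose that each pair of vertices $x,z$ of a connected graph lies in a chosen connected subgraph $\mathcal L(x,z)$. Assume that $\mathcal L(x,z)$ has diameter at most $h$ when $x$ and $z$ are equal or adjacent, and that it always lies in the $h$-neighborhood of $\mathcal L(x,w)\cup\mathcal L(w,z)$. Then the graph is hyperbolic, and $\mathcal L(x,z)$ is at bounded Hausdorff distance from every geodesic from $x$ to $z$, with constants depending only on $h$.

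\begin{thm}\label{thm:hyp}
There is a universal integer $\delta\ge1$ such that $\Gamma_k$ is connected and $\delta$-hyperbolic, and $\bY_7(X,Z)$ lies in the $\delta$-neighborhood of every geodesic from $X$ to $Z$.
\end{thm}

\begin{proof}
Let $\mathcal L(X,Z)$ be the subgraph spanned by $J(X,Z)$. It is connected by Lemma \ref{lem:standard}. By (G2) it has diameter at most $1$ when $X$ and $Z$ are equal or adjacent. Given $W$, an element of $\bY_{K-3}(X,Z)$ either is not transverse to $W$, or lies in $\bY_7(X,W)\cup\bY_7(W,Z)$. By (G1) and Lemma \ref{lem:standard}, the criterion applies with $h=1$. The last claim follows from Lemma \ref{lem:standard}.
\end{proof}

\subsection{Quasi-trees}
Now let the width $n$ be finite. We use Manning's criterion \cite{Man} in the form given in \cite{BBF}. A connected graph is a quasi-tree if there is $D$ such that any two vertices are joined by a path that lies in the $D$-neighborhood of every other path joining them.

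\begin{thm}\label{thm:qt}
For $1\le k\le n$, the graph $\Gamma_k$ is a quasi-tree.
\end{thm}

\begin{proof}
Let $O$ be an inner vertex of a standard path from $X$ to $Z$. Suppose that a path $X=X_0,\dots,X_m=Z$ has $\dist_k(O,X_i)\ge5$ for all $i$.

Fix $i\ge1$. On a standard path from $O$ to $X_{i-1}$, choose vertices $P$ and $Q$ at distance $1$ and $3$ from $O$. They are not adjacent, so $(P,Q)$ has a persistent $k$-mark $(Y,A)$. Both $P$ and $Q$ are at distance at least $2$ from $X_{i-1}$ and $X_i$. By (G1) and (G2), $d_P(X_{i-1},X_i)\le5$ and $d_Q(X_{i-1},X_i)\le5$. So $(O,X_{i-1})$ and $(O,X_i)$ both extend $(P,Q)$, and $A$ is a $k$-guard for both.

Thus $X\equiv^k_OZ$. By Proposition \ref{prop:guard}, $d_O(X,Z)\le2$, which is false. So the criterion holds with $D=4$.
\end{proof}

To bound distances from below, we count how many terms of a spread chain a single edge can pass.

\begin{lemma}\label{lem:count}
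Let $0\le k\le n$, and let $Y_1<\dots<Y_m$ be a spread chain in $\bY_9(X,Z)$ whose consecutive terms are not adjacent in $\Gamma_k$. Then $m\le4\dist_k(X,Z)$.
\end{lemma}

\begin{proof}
For $W\in\bY$, let $p(W)$ be the largest $i$ with $d_{Y_i}(X,W)>2$, or $0$ if there is none. Then $p(X)=0$ and $p(Z)=m$. By Lemma \ref{lem:position}, $d_{Y_i}(W,Z)\le2$ for $i<p(W)$.

Suppose that $i>p(W)+2$. Since the chain is spread, $W\tr Y_j$ for $j=p(W)+1$ or $j=p(W)+2$. Then $d_{Y_j}(X,W)\le2$, so $d_{Y_j}(W,Z)>2$, and Lemma \ref{lem:position} gives $d_{Y_i}(X,W)\le2$.

Consequently, if $p(W')\ge p(W)+5$, then $Y_{p(W)+3}$ and $Y_{p(W)+4}$ lie in $\bY_5(W,W')$. By (G2), $W$ and $W'$ are then not adjacent. So $p$ changes by at most $4$ along each edge.
\end{proof}

\begin{thm}\label{thm:embed}
The diagonal map $\cP_K(\bY)\to\Gamma_1\times\dots\times\Gamma_n$ is a quasi-isometric embedding. More precisely, with $R=6t+4$,
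$$\max_{1\le k\le n}\dist_k\ \le\ \dist_0\ \le\ 4R\sum_{k=1}^n\dist_k+2R.$$
\end{thm}

\begin{proof}
We first show that if $\dist_0(P,Q)\ge R$, then $P$ and $Q$ are not adjacent in some $\Gamma_k$ with $k\ge1$. For $0<j<R$, let $U_j$ be the first vertex of a fixed standard path from $P$ to $Q$ with $\dist_0(P,U_j)=j$. Put $a=3t+1$. The pair $(U_a,U_{a+2})$ has a persistent $0$-mark $Y_0$. By Lemma \ref{lem:extend}, $Y_0$ is also persistent for $(P,Q)$, and $U_a<Y_0<U_{a+2}$.

For $1\le j\le t$, put $Y_{-j}=U_{a-3j}$ and $Y_j=U_{a+2+3j}$. By (G1), $F(U_i,U_j)=\emptyset$ when $|i-j|\ge3$. By \eqref{eq:convex}, $F(Y_{-1},Y_0)\subseteq F(Y_{-1},U_a)=\emptyset$, and similarly $F(Y_0,Y_1)=\emptyset$. So the chain $Y_{-t}<\dots<Y_t$ is spread. Since $K-5\ge L$, \eqref{eq:middle} shows that $(Y_{-t},Y_t)$ is a marker. Every extension of $(P,Q)$ satisfies \eqref{eq:marker} for this marker. Lemma \ref{lem:marker} therefore provides a persistent $k$-mark $(Y_0,A)$ for $(P,Q)$.

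Now suppose that $\dist_0(X,Z)>mR$. For $1\le i\le m$, let $V_i$ be the first vertex of a fixed standard path from $X$ to $Z$ with $\dist_0(X,V_i)=iR$. These vertices form a spread chain. Let $I_k$ be the set of $i<m$ such that $V_i$ and $V_{i+1}$ are not adjacent in $\Gamma_k$. We have shown that $\sum_{k\ge1}|I_k|\ge m-1$. By (G2), the vertices $V_i$ with $i\in I_k$ are pairwise non-adjacent in $\Gamma_k$. So $|I_k|\le4\dist_k(X,Z)$ by Lemma \ref{lem:count}. Taking $m$ maximal gives the result.
\end{proof}

\subsection{Acylindricity}\label{sec:acyl}
In this subsection $\bY$ has width $n<\infty$ and satisfies (SP). The axiom enters only through the next lemma.

\begin{lemma}\label{lem:exact}
Let $\cS\subseteq\bY_3(X,Z)$. There is a set of at most $2nM$ exceptional elements of $\cS$ such that every other $V\in\cS$ satisfies $d_V(X',Z')=d_V(X,Z)$ for all pairs $(X',Z')$ with $\cS\subseteq\bY_3(X',Z')$.
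\end{lemma}

\begin{proof}
By Dilworth's theorem, $\cS$ is a union of $n$ chains. So it suffices to obtain at most $2M$ exceptions when $\cS$ is a chain. Exchanging $X'$ and $Z'$ if necessary, we only consider pairs that order $\cS$ as $(X,Z)$ does.

Any $Y_0<\dots<Y_M$ in $\cS$ form a $1$-forcing sequence, and $d_{Y_M}(Y_{M-1},Z')>1$ for each of our pairs. By (SP), there is $i$ such that $d_{Y_i}(Z',\cdot)=d_{Y_i}(Z,\cdot)$ for all of them. So at most $M$ elements of $\cS$ lack this property. The same holds at the other end.
\end{proof}

Marks are local in the following sense. Suppose that $d_V(X,Z)=d_V(X',Z')$ for every $V\in\cN^n(Y)$ that lies in $\bY_{17}(X,Z)\cup\bY_{17}(X',Z')$. Then $(X,Z)$ and $(X',Z')$ have the same marks with center $Y$, because every $L_k-2$ is at least $18$.

\begin{lemma}\label{lem:spread}
Let $0\le k\le n$, and let $Y_0<\dots<Y_m$ be a spread chain of centers of $k$-marks for $(X,Z)$. Then $m$ is bounded in terms of $n$, $M$ and $\dist_k(Y_0,Y_m)$.
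\end{lemma}

\begin{proof}
Put $m_0=(2nM+1)(2t+1)+1$. We show that $Y_0$ and $Y_m$ are not adjacent when $m=m_0$. The general case follows by applying Lemma \ref{lem:count} to the inner terms $Y_{m_0},Y_{2m_0},\dots$, which lie in $\bY_9(Y_0,Y_m)$.

Choose $2nM+1$ indices $i$ for which the intervals $[i-t,i+t]$ are disjoint and lie in $[1,m-1]$. The corresponding sets $\cN^n(Y_i)$ are disjoint. Indeed, suppose that $V$ belongs to the sets with indices $i<j$. Lemma \ref{lem:lock} gives $d_{Y_{i+t}}(X,V)\le2$ and $d_{Y_{j-t}}(V,Z)\le2$. The latter implies $d_{Y_{i+t}}(V,Z)\le2$ by Lemma \ref{lem:position}, which is impossible.

Let $(X',Z')$ be any extension of $(Y_0,Y_m)$. Then $Y_1,\dots,Y_{m-1}\in\bY_5(X',Z')$. Applying Lemma \ref{lem:lock} to both pairs, we get $|d_V(X',Z')-d_V(X,Z)|\le4$ for all $V$ in the chosen sets. Let $\cS$ consist of those $V$ in the chosen sets with $d_V(X,Z)>7$. Then $\cS\subseteq\bY_3(X',Z')$ for every extension.

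One of the chosen sets $\cN^n(Y_i)$ contains none of the exceptional elements of Lemma \ref{lem:exact}. For $V$ in this set, $d_V(X',Z')$ and $d_V(X,Z)$ are equal or are both at most $11$. So a $k$-mark for $(X,Z)$ with center $Y_i$ is a persistent $k$-mark for $(Y_0,Y_m)$.
\end{proof}

The proof of acylindricity goes as follows. An element that almost fixes two distant vertices shifts a long part of the poset of centers between them by a well-defined integer. The stabilizer hypothesis bounds the number of elements with a given shift, and the height bounds the number of shifts.

\begin{thm}\label{thm:acyl}
Let $G$ act on a projection system of finite width $n$ and finite height $s$ that satisfies (SP). Assume that there are $N$ and $B$ such that any $X,Z$ with $\dist_0(X,Z)\ge N$ have a common stabilizer of order at most $B$. Then $G$ acts acylindrically on $\Gamma_k$ for every $0\le k\le n$.
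\end{thm}

\begin{proof}
Fix $k$ and $D$, and measure distances in $\Gamma_k$. Let $S$ be a finite set of elements of $G$ that move both $X$ and $Z$ by at most $D$. We will find $B'$, depending only on $D,n,s,M,B$, such that $|S|\le B'$ whenever $\dist_k(X,Z)$ is large enough in terms of $|S|$ and the constants. Applying this to sets with $B'+1$ elements proves the theorem.

By Theorem \ref{thm:hyp} and thinness of quadrilaterals, there is $D'=D'(D)$ such that every $g\in S$ moves every element of $\bY_7(X,Z)$ by at most $D'$. Let $\cC\subseteq[X,Z]$ be the poset of centers of $k$-marks for $(X,Z)$. Then $g\cC$ is the corresponding poset for $(gX,gZ)$. Write $|V|=\dist_k(X,V)$. We need two observations.

\begin{enumerate}[(a)]
\item If $U,V\in\cC$ and $|V|<|U|-\delta$, then $V<U$. Indeed, $U\tr V$ by (G1), and $U<V$ would give $U\in\bY_7(X,V)$, so that $|U|\le|V|+\delta$. The same holds in $g\cC$ with $\delta+2D$ in place of $\delta$.
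\item Every integer $j$ with $0\le j\le|Z|-2$ is within $\delta+2$ of $|V|$ for some $V\in\cC$. To see this, take vertices $U<U'$ of a standard path from $X$ to $Z$ with $|U|=j$ and $\dist_k(U,U')=2$. The center of a persistent $k$-mark for $(U,U')$ lies in $\cC\cap\bY_7(U,U')$.
\end{enumerate}

\emph{Step 1: the shift.} Let $g\in S$. Consider the elements $V$ of $\bY_{17}(X,Z)\cup\bY_{17}(gX,gZ)$ at distance greater than $D+\delta$ from both $X$ and $Z$. By (G1) and Theorem \ref{thm:hyp}, they satisfy $d_V(X,gX)\le7$ and $d_V(Z,gZ)\le7$. So they lie in $\bY_3(X,Z)\cap\bY_3(gX,gZ)$. By Lemma \ref{lem:exact}, all but at most $2nM$ of them have $d_V(X,Z)=d_V(gX,gZ)$.

Since marks are local, $\cC$ and $g\cC$ agree outside $2nM+2$ balls of radius $D+\delta+n$. The orders agree there too, because $V<V'$ in $\cC$ implies $d_V(gX,V')\ge K-8>1$. Hence, if $|Z|$ is large, there is an interval $I\subseteq[0,|Z|]$ of length $300(D+D'+\delta+N)$ such that all the posets $\cC$ and $g\cC$, for $g\in S$, agree on $\{V: |V|\in I\}$.

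Let $\cC_0$ be the set of $V\in\cC$ with $|V|$ in the middle third of $I$. For $V\in\cC$, let $h(V)$ be the number of elements of $\cC$ below $V$. Let $\phi(g)$ be the number of $V\in\cC$ with $|V|<\min I$, minus the number of such $V$ in $g\cC$. If $V\in\cC_0$, then $gV$ lies in both $\cC$ and $g\cC$, and it has $h(V)$ elements below it in $g\cC$. By (a),
\begin{equation}\label{eq:shift}
h(gV)=h(V)+\phi(g)\qquad(V\in\cC_0,\ g\in S).
\end{equation}

\emph{Step 2: elements with a given shift.} By (b), there are $V,V'\in\cC_0$ with $\dist_0(V,V')\ge\dist_k(V,V')\ge N$. The level sets of $h$ are antichains. So, by \eqref{eq:shift}, a given value of $\phi(g)$ leaves at most $n^2$ possibilities for $(gV,gV')$. Thus each fiber of $\phi$ has at most $n^2B$ elements.

\emph{Step 3: the number of shifts.} Suppose that $\phi(g_1)<\dots<\phi(g_u)$. We will pass to subsequences several times, renumbering each time. At each stage the new length tends to infinity with the old one, at a rate depending only on $D,n,M$. So it suffices to bound the final length.

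Choose $V_0\in\cC$ with $|V_0|$ within $\delta+3$ of the midpoint of $I$. By \eqref{eq:shift} and Dilworth's theorem, we may assume that $g_1V_0<\dots<g_uV_0$. This chain has diameter at most $2D'$, so by Lemma \ref{lem:spread} its spread subchains have bounded length. Taking evenly spaced terms, we find two terms $U,U'$ that are far apart in the sequence and have $F(U,U')\ne\emptyset$. We may therefore assume that there is $W\in F(g_1V_0,g_uV_0)$.

Put $V=g_1V_0$, and let $V'$ be a maximal element of $\cC\cap W^\perp$ with $V'\ge g_uV_0$. Then $V<V'$, both lie in $\cC_0$, and $h(V')-h(V)\ge\phi(g_u)-\phi(g_1)$. Put $Y_i=g_iV'$. By \eqref{eq:shift},
\begin{equation}\label{eq:below}
h(g_jV)\le h(Y_i)\quad\text{for all }i,j.
\end{equation}
Keeping $V,V',W$ fixed, we pass to a subsequence with $Y_1<\dots<Y_u$. By Ramsey's theorem, we may also assume that $g_jV\tr Y_i$ holds for all $i<j$ or for no $i<j$. We claim that for each $j<u$ there is an element $W_j$ that is transverse to $Y_{j+1}$ but to none of $Y_1,\dots,Y_j$.

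If $g_jV\tr Y_i$ holds for no $i<j$, take $W_j=g_{j+1}V$. Otherwise \eqref{eq:below} gives $g_jV<Y_i<Y_j$ for $i<j$, and we take $W_j=g_jW$. It lies in $F(g_jV,Y_j)$, so by \eqref{eq:convex} it is transverse to none of $Y_1,\dots,Y_j$. Moreover, $Y_j$ is maximal in $g_j\cC\cap W_j^\perp$, and $Y_j<Y_{j+1}$ holds in $g_j\cC$. So $W_j\tr Y_{j+1}$, and the claim is proved.

The sets $F(Y_1,Y_j)$ for $j\ge2$ are thus strictly decreasing, and $u\le s+1$.
\end{proof}

\begin{remark}
The stabilizer hypothesis is necessary, since it is the case $D=0$ of acylindricity on $\cP_K(\bY)$. It holds if any $N$ distinct elements of $\bY$ have a common stabilizer of order at most $B$, which is the hypothesis of \cite[Theorem 1.1]{BBFS}. Indeed, if $\dist_0(X,Z)>N$, then the finite poset $\bY_{K-3}(X,Z)$ has at least $N$ elements. The common stabilizer of $X$ and $Z$ acts on it, and its orbits are antichains. So this stabilizer has order at most $n^NB$.
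\end{remark}

\section{Forcing sequences}\label{sec:forcing}

We now show that (SP) can be enforced. For $n=1$ this is done, with $M=1$, in \cite[Theorem 4.1]{BBFS}.

\begin{thm}\label{thm:forcing}
Let $\bY$ be a projection system with constant $\theta$, finite width $n$ and finite height $s$. There are distances $d'_Y$ with
$$d_Y\le d'_Y\le d_Y+4\theta$$
that form a projection system with constant $(6n+22)\theta$, of width $n$ and height at most $s$, which satisfies (SP) for some $M=M(n,s)$. Every group acting on the original system preserves the $d'_Y$.
\end{thm}

Theorem \ref{thm:main} follows by applying Section \ref{sec:complex} to the $d'_Y$ when the width and height are finite, and to the $d_Y$ otherwise.

We keep $\theta=1$. For each $O\in\bY$ we will define an equivalence relation on $\bY\setminus O^\perp$ whose classes have $d_O$-diameter at most $2$. We will then give equivalent elements the same projection to $O$.

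\subsection{Levels}
Fix $O$. For $Y\tr O$, the \emph{level} $\ell_O(Y)$ is the largest number of distinct sets $F(O,Y_i)$ along a sequence $Y_1\to\dots\to Y_m=Y$. By Corollary \ref{cor:arrow}, $1\le\ell_O(Y)\le s$. These sets decrease along the sequence. So if $Y\to Y'$, then
\begin{equation}\label{eq:level}
\ell_O(Y)\le\ell_O(Y'),\quad\text{with equality only if }F(O,Y)=F(O,Y').
\end{equation}

A marker $(P,Q)$ is an \emph{$(O,\ell)$-marker} if
$$F(P,Q)\subseteq O^\perp,\qquad d_P(O,Q)>12,\qquad\ell_O(P)=\ell_O(Q)=\ell.$$
It is \emph{initial} if no $(O,\ell)$-marker $(P',Q')$ has $d_{Q'}(O,Q)>13$.

\subsection{The equivalence relations}
We define successively coarser equivalence relations $\approx_{s+1},\approx_s,\dots,\approx_1$ on $\bY\setminus O^\perp$. They will have the following property.
\begin{enumerate}
\item[$(*_\ell)$] If $X\approx_\ell X'$, then $d_O(X,X')\le2$, and $d_V(X,X')\le2$ for every $V\in\bY_3(O,X)$ of level less than $\ell$.
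\end{enumerate}
Let $\approx_{s+1}$ be equality. Suppose that $\approx_{\ell+1}$ has been defined and satisfies $(*_{\ell+1})$. For an $(O,\ell)$-marker $\mu=(P,Q)$ of type $k$, let $H_O(\mu)$ be the set of $X$ for which there are $X',X''$ with
\begin{equation}\label{eq:H}
X\approx_{\ell+1}X',\qquad X'\equiv^k_QX'',\qquad d_Q(O,X'')>12.
\end{equation}
In this situation Proposition \ref{prop:guard} gives $d_Q(O,X')>10$, and then $(*_{\ell+1})$ gives $d_Q(O,X)>8$. Since $d_Q(O,P)\le1$, we get $d_Q(P,X)>1$, and hence $d_P(Q,X)\le1$. Thus
\begin{equation}\label{eq:shadow}
X\in H_O(\mu)\quad\Longrightarrow\quad P<Q\text{ in }\bY_8(O,X).
\end{equation}

Let $\lambda(X)$ be the set of initial $(O,\ell)$-markers $\mu$ with $X\in H_O(\mu)$. Declare that $X\approx_\ell X'$ if
$$X\approx_{\ell+1}X'\quad\text{or}\quad\lambda(X)=\lambda(X')\ne\emptyset.$$
This is an equivalence relation, because $\lambda$ is constant on the classes of $\approx_{\ell+1}$.

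\begin{lemma}
The relation $\approx_\ell$ satisfies $(*_\ell)$.
\end{lemma}

\begin{proof}
By $(*_{\ell+1})$, we may assume that $X,X'\in H_O(\mu)$ for an $(O,\ell)$-marker $\mu=(P,Q)$. By \eqref{eq:shadow} and (A3), $d_O(Q,X)\le1$ and $d_O(Q,X')\le1$.

Let $V\in\bY_3(O,X)$ have level less than $\ell$. Since $V\tr O$, we have $V\notin F(P,Q)$. So $V$ is transverse to some $U\in\{P,Q\}$. If $U<V$ in $[O,X]$, then $U\to V$, contrary to \eqref{eq:level}. So $V<U$, and $d_U(O,V)\le1$. By \eqref{eq:shadow}, both $d_U(V,X)$ and $d_U(V,X')$ exceed $1$. Hence $d_V(U,X)\le1$ and $d_V(U,X')\le1$.
\end{proof}

We write $\approx^O$ for the last relation $\approx_1$.

\subsection{The exact inequality}
The set $H_O(\mu)$ was saturated so that it cannot separate two elements lying behind a later marker of the same type. There are only $n$ types, so somewhere along a long forcing sequence every relevant type occurs again later.

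\begin{prop}\label{prop:stable}
There is $M=M(n,s)$ with the following property. For every $(L+2)$-forcing sequence $Y_0,\dots,Y_M$ there is $O\in\{Y_0,\dots,Y_{M-1}\}$ such that $X\approx^OY_M$ for all $X$ with $d_{Y_M}(Y_{M-1},X)>L+2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:forcing}, $d_{Y_b}(Y_a,Y_c)>L$ for $a<b<c$. Color such a triple by the number $\ell_{Y_a}(Y_b)$ and by which of the equalities
$$F(Y_a,Y_b)=F(Y_a,Y_c),\qquad F(Y_b,Y_c)=F(Y_a,Y_c)$$
hold. In a monochromatic subsequence with more than $s+2$ terms both equalities hold, by the definition of height applied from each end.

Put $q=2t+3$ and $T=(n+1)q$. By Ramsey's theorem, if $M$ is large then $Y_0,\dots,Y_{M-1}$ has a subsequence $Z_0,\dots,Z_T$ such that, for some $F$ and $\ell$,
$$F(Z_i,Z_j)=F\quad\text{and}\quad\ell_{Z_i}(Z_j)=\ell\qquad\text{for all }i<j.$$
Let $\Sigma_r=\{X\mid d_{Z_T}(Z_{T-1},X)>r\}$. By Lemma \ref{lem:forcing}, $\Sigma_4$ contains $Y_M$ and all the elements $X$ in the statement. If $X\in\Sigma_2$, then $Z_0,\dots,Z_T,X$ is $2$-forcing, and so
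\begin{equation}\label{eq:behind}
d_{Z_j}(Z_i,X)>L-1\qquad(i<j<T,\ X\in\Sigma_2).
\end{equation}

For $i\in\{0,q,\dots,nq\}$, put $Z'_i=Z_{i+q-1}$. Let $\cA_i$ be the set of initial $(Z_i,\ell)$-markers $\mu$ such that $H_{Z_i}(\mu)$ meets $\Sigma_4$. Note that $(Z_{i+1},Z_{i+2t+1})$ is a $(Z_i,\ell)$-marker.

\smallskip
\emph{Claim 1: $\cA_i$ is not empty.} Put $O=Z_i$ and take $X\in\Sigma_4$. By \eqref{eq:behind}, there are $(O,\ell)$-markers $(P,Q)$ with $d_Q(O,X)>12$. Choose one for which $Q$ is minimal in the finite poset $[O,X]$. If another such $(O,\ell)$-marker condition were met by a pair $(P',Q')$ with $d_{Q'}(O,Q)>13$, then Lemma \ref{lem:extend} would give $d_{Q'}(O,X)>12$ and $Q'<Q$. So $(P,Q)$ is initial, and it belongs to $\cA_i$.

\smallskip
\emph{Claim 2: if $(P,Q)\in\cA_i$, then $P,Q\in\bY_7(Z_i,Z'_i)$ and $F(P,Q)\subseteq F\subseteq Q^\perp$.} Put $O=Z_i$, and take $X\in\Sigma_4\cap H_O(P,Q)$. In $[O,X]$ we have $P<Q$ and $Z_{i+2t+1}<Z'_i$. We cannot have $Z_{i+2t+1}<Q$, for then $d_{Z_{i+2t+1}}(O,Q)>L-2>13$, and $(P,Q)$ would not be initial. Since $Q\tr O$, we have $Q\notin F$. So $Q$ is transverse to $Z_{i+2t+1}$ or to $Z'_i$, and in either case $Q<Z'_i$. Now \eqref{eq:shadow} gives $P,Q\in\bY_7(O,Z'_i)$.

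In particular $Q\to Z'_i$. These two elements have the same level, so \eqref{eq:level} gives $F(O,Q)=F$. As $F(P,Q)\subseteq O^\perp$, the claim follows.

\smallskip
There are $n+1$ values of $i$ and only $n$ types. So we can fix $i$ such that every type occurring in $\cA_i$ also occurs in some $\cA_j$ with $j>i$. Put $O=Z_i$.

\smallskip
\emph{Claim 3: $\Sigma_4\subseteq H_O(\mu)$ for every $\mu\in\cA_i$.} Let $\mu=(P,Q)$ have type $k$, and choose $(P^*,Q^*)\in\cA_j$ of type $k$ with $j>i$. Let $X\in\Sigma_2$. By Claim 2 and (A3), $d_{Z'_i}(Z_i,Q)\le1$. Together with \eqref{eq:behind}, this shows that
$$Q,\ Z'_i,\ Z_j,\ Z'_j,\ X$$
is an $(L-1)$-forcing sequence. By Lemma \ref{lem:forcing}, $(Q,X)$ extends $(Z_j,Z'_j)$. Claim 2 and Lemma \ref{lem:extend} now give
$$P^*,Q^*\in\bY_5(Q,X)\quad\text{and}\quad F(P^*,Q^*)\subseteq F\subseteq Q^\perp.$$
This is \eqref{eq:marker}. So all the pairs $(Q,X)$ with $X\in\Sigma_2$ have a common $k$-guard, and $\Sigma_2$ lies in a single class of $\equiv^k_Q$.

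Now take $X\in\Sigma_4\cap H_O(\mu)$, with $X'$ and $X''$ as in \eqref{eq:H}. Since $d_{Z_T}(O,Z_{T-1})\le1$, we have $Z_T\in\bY_3(O,X)$. The level of $Z_T$ is $\ell$, so $(*_{\ell+1})$ gives $d_{Z_T}(X,X')\le2$. Thus $X'\in\Sigma_2$. Every element of $\Sigma_2$ is therefore $\equiv^k_Q$-equivalent to $X''$, and so lies in $H_O(\mu)$.

\smallskip
By Claims 1 and 3, at level $\ell$ we have $\lambda(X)=\cA_i\ne\emptyset$ for every $X\in\Sigma_4$. So $\Sigma_4$ lies in a single class of $\approx^O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
Let $d'_O(X,Z)$ be the $d_O$-diameter of the union of the $\approx^O$-classes of $X$ and $Z$. This function is symmetric and satisfies the triangle inequality. By $(*_1)$, $d_O\le d'_O\le d_O+4$. These inequalities give (A3), (A4) and the height bound, for the constant $L+6=6n+22$. Axiom (SP) with this constant follows from Proposition \ref{prop:stable}. The construction involved no choices, so it is equivariant.
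\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The number of quasi-trees}
A product of $n-1$ quasi-trees has asymptotic dimension at most $n-1$. So the next proposition shows that the number of factors in Theorem \ref{thm:main} cannot be reduced. In particular, for $n\ge2$ the projection complex need not be a quasi-tree.

\begin{prop}\label{prop:sharp}
For every $n$ there is a projection system of width $n$ and finite height such that, for every bounded perturbation of the distances and all sufficiently large $K$, the projection complex has asymptotic dimension at least $n$.
\end{prop}

\begin{proof}
Let $\Delta$ be a Euclidean $(n-1)$-simplex. We choose iterated barycentric subdivisions $\tau_1,\tau_2,\dots$ of $\Delta$, each refining the previous one, with mesh tending to $0$. Let $\bY$ be the disjoint union of their vertex sets, and say that the vertices of $\tau_j$ have \emph{generation} $j$. For such a vertex $v$, let $f_v\colon\Delta\to[0,j]$ be affine on the simplices of $\tau_j$, equal to $j$ at $v$, and $0$ at the other vertices. We take $\tau_{j+1}$ so fine that every $f_v$ of generation at most $j$ varies by at most $1$ on each of its simplices. Then
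\begin{equation}\label{eq:fine}
f_u(p)>0\ \Longrightarrow\ |f_v(u)-f_v(p)|\le1\ \text{ for all $v$ earlier than $u$}.
\end{equation}

Declare two elements non-transverse if they have the same generation $j$ and lie in a common simplex of $\tau_j$. Barycentric subdivisions are flag complexes, so the width is $n$. Put $\pi_v(x)=f_v(x)$ if $x$ is later than $v$, and $\pi_v(x)=0$ otherwise. Let $d_v(x,z)=|\pi_v(x)-\pi_v(z)|$.

Only (A3) needs checking, and we take $\theta=1$. Suppose that $x,z\tr v$ and $\pi_v(x)>\pi_v(z)+1$. Then $x$ is later than $v$, and $f_v(x)>0$. The choice of the subdivisions gives $x\tr z$. We have $\pi_x(v)=0$, and $\pi_x(z)=0$ by \eqref{eq:fine}, so $d_x(v,z)=0$. If $z$ is earlier than $v$, then $d_z(v,x)\le1$ by \eqref{eq:fine}. Otherwise $\pi_z(v)=0$, and also $\pi_z(x)=0$. The latter follows from \eqref{eq:fine} if $z$ is later than $v$, and from the disjointness of the open stars of $z$ and $v$ if they have the same generation.

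The set $F(O,Y)$ is empty unless $O$ and $Y$ have the same generation. At most one term of a sequence as in the definition of height has the generation of $O$. So the height is at most $2$.

Let $\cP$ be the projection complex for a bounded perturbation and a large $K$. There is $K'$ such that distinct $x,z$ are adjacent if no $d_v(x,z)$ exceeds $2$, and are not adjacent if some $d_v(x,z)$ exceeds $K'$. Suppose that $x$ has generation $j+1$, where $j>nK'$, and that $z$ is adjacent to $x$. Some $v$ of generation $j$ has $f_v(x)\ge j/n>K'$. So either $z\in v^\perp$ or $\pi_v(z)>0$. In both cases $z$ has generation at least $j$ and lies in the closed star of $v$. Thus, at late generations, an edge changes the generation by at most $1$, and changes the position in $\Delta$ by an amount tending to $0$.

For $v$ of generation $j$, put $U_v=\{f_v>0\}\times(j-1,j+1)$. These open sets cover $\Delta\times[1,\infty)$. If $U_v$ meets $U_w$, then $v$ and $w$ are equal or adjacent. This is clear if they have the same generation. If $w$ is one generation later than $v$, and $f_v(p),f_w(p)>0$, then \eqref{eq:fine} gives $d_y(v,w)\le2$ for $y$ earlier than $v$. For $y\tr v$ of the generation of $v$ we have $f_y(p)=0$, so $d_y(v,w)\le1$. The remaining distances are $0$.

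Suppose that $\cP$ has asymptotic dimension less than $n$. Then $\bY$ is covered by sets of diameter at most some integer $D$, with each ball of radius $1$ meeting at most $n$ of them. Replace each set by the union of its $U_v$. This gives an open cover of $\Delta\times[1,\infty)$ of multiplicity at most $n$. Fix an $(n-1)$-cube $C\subseteq\Delta$. By Lebesgue's covering theorem, for every integer $a\ge1$ some member of the cover meets two opposite faces of $C\times[a,a+D+1]$. For large $a$ this contradicts our description of the edges.
\end{proof}

\begin{remark}\label{rem:M1}
For $n\ge2$, no bounded perturbation $d'$ of this system satisfies (SP) with $M=1$, whatever the constant. Let $O$ have a large generation $j$. Let $v,w$ span an edge of $\tau_{j+1}$, and let $x$ be its midpoint, viewed as an element of a later generation. Then $d_v(O,x)=d_w(O,x)=(j+1)/2$, so we would have $d'_O(v,\cdot)=d'_O(x,\cdot)=d'_O(w,\cdot)$. By connectedness, $d'_O$ would be constant on pairs of vertices of $\tau_{j+1}$. But on such pairs $d_O$ takes both the values $0$ and $j$.
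\end{remark}

\subsection{Cube complexes}
An example of Shepherd shows that the height must be controlled.

\begin{prop}\label{prop:height}
Theorem \ref{thm:main}(3) is false without the assumption of finite height, whichever bounded perturbation is used.
\end{prop}

\begin{proof}
Let $\bY$ be the set of hyperplanes of a finite-dimensional CAT(0) cube complex, with disjoint hyperplanes declared transverse. Put $d_Y(X,Z)=\infty$ if $Y$ separates $X$ from $Z$, and $d_Y(X,Z)=0$ otherwise. This is a projection system whose width is the dimension. For every bounded perturbation and all large $K$, its projection complex is the contact graph of Hagen \cite{Hag14}.

Shepherd \cite[Section 3]{She} constructs a free cocompact action on a CAT(0) cube complex for which the action on the contact graph is not acylindrical. If two hyperplanes are at distance at least $3$ in that graph, then no hyperplane crosses both. So their carriers have a unique closest pair of vertices, and their common stabilizer is trivial.
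\end{proof}

\subsection{Hierarchically hyperbolic groups}
We assume that the reader is familiar with hierarchically hyperbolic spaces $(\mathcal X,\mathfrak S)$. Let $S$ be the maximal domain. We use the following standard facts, valid for a suitable constant $E$; see \cite[Sections 1 and 2]{BHS19} and \cite[Lemma 1.5]{DHS}. Here the distance between two sets means the diameter of their union.
\begin{enumerate}
\item[(H1)] The set $\rho^V_U\subseteq\cC U$ is defined when $V\tr U$ or $V$ is properly nested in $U$. For each $V$ there is $x_V\in\mathcal X$ such that $\pi_U(x_V)$ is $E$-close to $\rho^V_U$ for all such $U$.
\item[(H2)] If $V$ and $W$ are not transverse, then $\rho^V_U$ and $\rho^W_U$ are $E$-close whenever both are defined.
\item[(H3)] If $U\tr V$ and $x\in\mathcal X$, then $\pi_U(x)$ is $E$-close to $\rho^V_U$ or $\pi_V(x)$ is $E$-close to $\rho^U_V$.
\item[(H4)] Given $x,y$, only finitely many $V$ have $d_V(x,y)>E$. Those properly nested in a given $U$ are each nested in one of at most $Ed_U(x,y)+E$ domains that are properly nested in $U$.
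\item[(H5)] Sets of pairwise non-transverse domains have bounded size.
\end{enumerate}
Let $\bY=\mathfrak S\setminus\{S\}$ and $d_Y(X,Z)=\diam(\rho^X_Y\cup\rho^Z_Y)$.

\begin{lemma}\label{lem:hhs}
This is a projection system with $\theta=3E$. It has finite width and finite height.
\end{lemma}

\begin{proof}
Axiom (A3) follows from (H1), (H2) and (H3) applied to $x_Z$. Axiom (A4) follows from (H1) and (H4), and the width is finite by (H5).

Take $O,Y_1,\dots,Y_m$ as in the definition of height, with the sets $F(O,Y_i)$ strictly decreasing. Choose $W_i\in F(O,Y_i)\setminus F(O,Y_{i+1})$. Then $W_i\tr Y_j$ if and only if $j>i$. For $a<i<b$ we have $d_{Y_i}(Y_a,Y_b)>\theta$, and so $d_{Y_i}(x_{Y_a},x_{Y_b})>E$.

Suppose that $r\ge3$ of the $Y_i$ are properly nested in a domain $U$. Let $a$ be the smallest of their indices, and let $b<c$ be the two largest. Since $W_b\tr Y_c$, the domain $W_b$ neither contains $U$ nor is orthogonal to it. So $\rho^{W_b}_U$ is defined. By (H1) and (H2), $d_U(x_{Y_a},x_{Y_b})\le4E$. By (H4), at least $(r-3)/(4E^2+E)-1$ of the $Y_i$ are properly nested in a single domain that is properly nested in $U$. We start with $U=S$ and repeat. Chains of nested domains have bounded length, so $m$ is bounded.
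\end{proof}

As usual, we assume that a hierarchically hyperbolic group acts equivariantly on the sets $\rho^V_U$.

\begin{thm}
Let $G$ be a hierarchically hyperbolic group, and let $\bY$ be its system of non-maximal domains, of width $n\ge1$. With the perturbation of Theorem \ref{thm:main} and $K$ large, $G$ acts acylindrically on $\cP_K(\bY)$ and on each of the quasi-trees $\Gamma_1,\dots,\Gamma_n$.
\end{thm}

\begin{proof}
By (H4) with $U=S$, and (G1), the inner vertices of a standard path from $X$ to $Z$ lie in at most $Ed_S(x_X,x_Z)+E$ balls of radius $1$. So if $X$ and $Z$ are far apart in $\cP_K(\bY)$, then $\rho^X_S$ and $\rho^Z_S$ are far apart in $\cC S$. The common stabilizer of $X$ and $Z$ preserves these two uniformly bounded sets. It has bounded order because $G$ acts acylindrically on $\cC S$ \cite[Section 14]{BHS17}. Now apply Lemma \ref{lem:hhs} and Theorem \ref{thm:main}.
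\end{proof}

\subsection{Mapping class groups}
We end with the example from the introduction. Let $\Sigma$ be an oriented surface of genus $g$ with $p$ punctures, where $n=3g-3+p\ge2$. Let $\bY$ be the set of isotopy classes of essential simple closed curves. Two curves are transverse if they intersect, and $d_Y$ is the annular projection distance.

\begin{thm}
With the perturbation of Theorem \ref{thm:main} and $K$ large, $\cP_K(\bY)$ is an unbounded hyperbolic graph. It embeds equivariantly and quasi-isometrically in a product of $3g-3+p$ quasi-trees. The mapping class group of $\Sigma$ acts acylindrically on $\cP_K(\bY)$ and on each factor.
\end{thm}

\begin{proof}
The annuli are among the domains of the standard hierarchically hyperbolic structure on the mapping class group \cite{BHS19}. The axioms and the bound on height pass to subsets, so $\bY$ is a projection system of finite height by Lemma \ref{lem:hhs}. Its width is $n$. By (G1), two curves at distance at least $3$ in $\cP_K(\bY)$ fill $\Sigma$. Their common stabilizer is therefore finite, and finite subgroups of the mapping class group have bounded order. So all parts of Theorem \ref{thm:main} apply.

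To see that the complex is unbounded, start with a filling pair $c_0,c_1$. Let $c_{i+1}$ be the image of $c_{i-1}$ under a fixed large power of the Dehn twist about $c_i$. Consecutive curves fill. By Lemma \ref{lem:forcing}, $c_1<\dots<c_{m-1}$ is a spread chain in $[c_0,c_m]$, and if the power is large enough then terms two apart are not adjacent. By Lemma \ref{lem:count}, $\dist_0(c_0,c_m)\to\infty$.
\end{proof}

\end{document}
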